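\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ov}{\overline}
\newcommand{\kod}{\overline{\kappa}}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pr}[theo]{Proposition}
\newtheorem{co}[theo]{Corollary}
\newtheorem{re}[theo]{Remark}

\title{Exotic models of products and of affine surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14R10, 14R05, 32Q28}

\begin{document}

\begin{abstract}
Let $V$ be a smooth affine variety of dimension $p\ge1$ and positive geometric genus. We show that $V\times\C^p\times Z$ has continuum many exotic models for every smooth affine variety $Z$. We determine which smooth affine surfaces have exotic models, except for rational surfaces of logarithmic Kodaira dimension at most $0$. We also prove that biholomorphic smooth affine surfaces are birational, and that this fails in every higher dimension.
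\end{abstract}

\maketitle

\section{Introduction.}

How much of a smooth complex affine variety $X$ is remembered by its underlying Stein manifold? Call a smooth affine variety a \emph{model} of $X$ if it is biholomorphic to $X$, and an \emph{exotic model} if in addition it is not isomorphic to $X$.

Varieties of log general type have no exotic models \cite{Sa}. Surfaces and threefolds which have them appear in \cite{FM}, \cite{MP}, \cite{DMP}. Jelonek \cite{Je} proved that $V\times\C$ has uncountably many if $V$ is a non-rational curve, and that $V\times\C^2$ has infinitely many if $V$ is a surface of positive geometric genus. He obtained the same conclusions for the product with a variety $Z$, provided that $Z$ is not $\C$-uniruled and $Aut(V\times Z)$ is countable, respectively finite. Recently Li \cite{Li} applied this construction to certain threefolds, using the canonical class to recognize exotic models. We remove all the hypotheses on $Z$ and allow $V$ to have any dimension. Two varieties are called \emph{stably isomorphic} if their products with some $\C^k$ are isomorphic.

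\begin{theo}\label{A}
Let $V$ be a smooth affine variety of dimension $p\ge1$ with a smooth completion $\ov V$ such that $H^0(\ov V,K_{\ov V})\ne0$. Let $Z$ be any smooth affine variety and put $X=V\times\C^p\times Z$. Then

(i) $X$ has continuum many models, no two of which are stably isomorphic;

(ii) if $p\ge2$, then for every $N$ there is an algebraic family of models of $X$ over an $N$-dimensional base, no two members of which are stably isomorphic.
\end{theo}

Next we ask which surfaces behave like $V\times\C$. Let $\kod$ denote the logarithmic Kodaira dimension. Call a smooth affine surface $X$ \emph{admissible} if $\kod(X)=1$, or if $X$ is non-rational and $\kod(X)<2$. Such a surface has a canonical surjection $\alpha:X\to C$ onto a smooth curve, with general fibre $\C$ or $\C^*$. In the second case the vector fields proportional to $w\,\partial/\partial w$ on the fibres give a line bundle $\LL$ of degree $\le0$ on the completion $\ov C$ (see Section 4).

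\begin{theo}\label{B}
An admissible surface $X$ has an exotic model if and only if $C$ is affine and either

(a) the general fibre of $\alpha$ is $\C$, or

(b) the general fibre of $\alpha$ is $\C^*$ and $H^1(\ov C,\LL)\ne0$.

\noindent In that case $X$ has continuum many exotic models.
\end{theo}

By the Riemann--Roch theorem this gives:

\begin{co}
A smooth affine surface whose completion has irregularity at least $2$ has an exotic model if and only if it is fibred over an affine curve with general fibre $\C$ or $\C^*$.
\end{co}

The models of a given variety constructed in \cite{Je} are birational to one another. In dimension two this is unavoidable, and in higher dimensions it is not:

\begin{theo}\label{C}
(i) Biholomorphic smooth affine surfaces are birational.

(ii) For every $d\ge3$ some Stein manifold of dimension $d$ carries continuum many pairwise non-birational structures of affine variety.
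\end{theo}

\begin{re}
{\rm For $p=2$ the factor $\C^2$ in Theorem \ref{A} cannot be replaced by $\C$, and the models of the surface $V\times\C$ found in \cite{Je} are the only ones (Proposition \ref{all}). We do not decide which rational surfaces with $\kod\le0$ have exotic models.}
\end{re}

\section{Exotic models of products}

As in \cite{Je}, the models will be total spaces of holomorphically trivial vector bundles. Since an isomorphism need not respect the factor $Z$, we compare whole families instead of single varieties. The following standard fact makes this possible.

\begin{lem}\label{isom}
Let $\mathcal X\to S$ and $\mathcal X'\to S$ be morphisms of affine varieties. The set of $s\in S$ with $\mathcal X_s\cong\mathcal X'_s$ is a countable union of images of morphisms $B\to S$, where $B$ is a smooth variety over which the two families become isomorphic.
\end{lem}

\begin{proof}
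Embed both families in $S\times\C^M$. An isomorphism of fibres is given by two polynomial maps and by polynomial identities which say that they are well defined and mutually inverse. Bound the degrees of all the polynomials involved. Then $s$ and their coefficients range over a scheme of finite type, over which the families are isomorphic. Stratify these countably many schemes by smooth varieties.
\end{proof}

Let $V,Z$ be as in Theorem \ref{A}, and fix a non-zero holomorphic $p$-form $\omega$ on $\ov V$. Cohomology has complex coefficients. Recall that $V$ has the homotopy type of a CW complex of dimension at most $p$. Put $\Delta_i=\{(x,t)\in V\times V^n: x=t_i\}$.

\begin{lem}\label{bundle}
For every $n\ge1$ there are a dense affine open set $T\subset V^n$ and an algebraic vector bundle $\bf F$ of rank $p$ on $V\times T$ such that $\ch_p({\bf F})=\sum_i[\Delta_i]$ and all the bundles ${\bf F}_t$ on $V$ are holomorphically trivial.
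\end{lem}

\begin{proof}
In $K_0(V\times V^n)$ write $p+\sum_i[\OO_{\Delta_i}]=[{\bf G}]-r$, where $\bf G$ is a vector bundle. Over the generic point of $V^n$ it becomes a projective module of rank $p+r$ over a ring of dimension $p$. By Serre's splitting theorem \cite{Se} this module has a free summand of rank $r$. Hence ${\bf G}={\bf F}\oplus\OO^r$ on some $V\times T$, and $\ch_p({\bf F})$ is as stated.

A locally free resolution of $\OO_{\Delta_i}$ is exact outside $\Delta_i$. So ${\bf F}_t$ is topologically stably trivial outside a finite subset of $V$. Since $p<2p$, a homotopy equivalence from a complex of dimension at most $p$ to $V$ can be moved off this subset. On such a complex a stably trivial complex bundle of rank $p$ is trivial. By Grauert's Oka principle \cite{Gr}, ${\bf F}_t$ is holomorphically trivial.
\end{proof}

Let $F$ be the total space of $\bf F$. Then $\mathcal X=F\times Z\to T$ is a family of models of $V\times\C^p\times Z$. The next lemma is the main point. It combines the use of forms on families of zero-cycles, due to Mumford and Roitman (\cite{Mu}, \cite{Ro}), with a nilpotence argument of the kind introduced by Blanchard \cite{Bl}.

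\begin{lem}\label{key}
Let $b=(b_1,\dots,b_n):B\to T$ be a morphism from a smooth variety. If the pull-back $\mathcal X_B\to B$ is a trivial family, then $\sum_i b_i^*\omega=0$.
\end{lem}

\begin{proof}
We have $H^*(\mathcal X_B)=H^*(V\times B)\otimes H^*(Z)$. The class of the diagonal lies in $H^{2p}(V\times V)=H^p(V)\otimes H^p(V)$. Hence the pull-back $\delta$ of $\sum_i[\Delta_i]$ lies in $H^p(V)\otimes H^p(B)$. In particular $\delta$ vanishes on the fibres over $B$, and $\delta^2=0$.

Put $a=\ch_p(TZ)$ and choose $m\ge0$ with $a^m\ne0$ and $a^{m+1}=0$. Since $\ch_p(TV)\in H^{2p}(V)=0$, the relative tangent bundle of $\mathcal X_B\to B$ has $\ch_p=a+\delta$. The class
$$(a+\delta)^{m+1}=(m+1)\,\delta\otimes a^m$$
vanishes on a fibre. It is also pulled back from a fibre, because the family is trivial. So it is zero, and therefore $\delta=0$.

As a correspondence, $\delta$ acts by the composition of $H^p_c(V)\to H^p(V)$ with $\sum_i b_i^*$. We use two facts from \cite{De}. First, $F^pH^p(\ov V\setminus V)=0$, because $\dim(\ov V\setminus V)<p$. Thus the class of $\omega$ comes from $H^p_c(V)$, and $\sum_i b_i^*\omega$ is exact on $B$. Second, a holomorphic form on a smooth completion of $B$ which is exact on $B$ is zero. This applies to $\sum_i b_i^*\omega$, on a completion to which all the maps $b_i:B\to\ov V$ extend.
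\end{proof}

\begin{lem}\label{lin}
Let $A_1,\dots,A_n$ be vector spaces of dimension $p\ge2$ with volume forms $\omega_i$. If $\eta=\sum\omega_i$ vanishes on a subspace $U\subset\bigoplus A_i$ of codimension $c$, then $c\ge2n/3$.
\end{lem}

\begin{proof}
We may assume $c\le n$. Choose a complement $Q$ of $U$ spanned by $c$ vectors, each lying in some $A_i$. Let $A$ be the sum of those $A_i$ which contain none of these vectors. There is a linear map $r:A\to Q$ with $v+r(v)\in U$ for all $v\in A$, and then $\eta|_A=-r^*\eta$. As $p\ge2$, the contraction of $\eta|_A$ with a non-zero vector is non-zero. So $r$ is injective and $c\ge\dim A\ge2(n-c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Apply Lemmas \ref{isom} and \ref{key} with $Z\times\C^k$ in place of $Z$, for all $k$. Every stable isomorphism class in $T$ is then a countable union of images of morphisms $b$ with $\sum b_i^*\omega=0$. If $p=1$, take $n=1$. Such morphisms are constant, so the classes are countable and (i) follows.

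If $p\ge2$, it suffices to prove (ii) for $N\ge1$. Take $n=4N$. By Lemma \ref{lin} and generic smoothness, the above images have codimension greater than $2N$. By Lemma \ref{isom}, the relation of stable isomorphism is a countable union of locally closed subvarieties $R_j\subset T\times T$. Looking at their fibres over $T$, we get $\dim R_j<2(np-N)$.

Embed $T$ in an affine space and cut it by an affine subspace of codimension $np-N$. Passing through two distinct points imposes $2(np-N)$ conditions on the subspace. Hence a very general section has dimension $N$ and contains no two distinct related points.
\end{proof}

To go in the opposite direction we recall two extension theorems.

\begin{theo}[Sakai \cite{Sa}]\label{sakai}
Let $Y,W$ be smooth varieties of the same dimension, with $W$ of log general type. A holomorphic map $Y\to W$ which has maximal rank at some point is algebraic.
\end{theo}

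\begin{theo}[Levi, Rothstein; see \cite{Si}]\label{levi}
Let $\mathbb D$ be the unit disc and let $h$ be meromorphic on $\mathbb D^n\times\mathbb D^*$. If $h(t,\cdot)$ extends meromorphically to $\mathbb D$ for almost every $t$, then $h$ extends meromorphically to $\mathbb D^{n+1}$.
\end{theo}

In particular, a holomorphic map from a smooth affine variety to a quasi-projective variety is algebraic if it is algebraic on every curve. Indeed, apply the theorem at general points of the boundary of a completion, in local coordinates given by rational functions.

\begin{pr}\label{all}
If $W$ is a smooth affine variety of log general type, then the models of $W\times\C$ are exactly the total spaces of topologically trivial algebraic line bundles on $W$.
\end{pr}

\begin{proof}
These spaces are models by the Oka principle. Conversely, let $Y$ be a model and $\pi:Y\to W$ the holomorphic projection. An irreducible algebraic curve in $Y$ on which $\pi$ is not constant lies on an irreducible hypersurface which is somewhere transverse to the fibres. By Theorem \ref{sakai}, $\pi$ is algebraic on a resolution of this hypersurface, hence on the curve. So $\pi$ is a smooth affine morphism whose fibres are affine lines. Such a morphism is Zariski locally trivial \cite{KM}. As $W$ is affine, $Y$ is a line bundle. This bundle is topologically trivial, because the tangent bundle along the fibres of $\pi$ is trivial.
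\end{proof}

These line bundles come from $Pic^0(\ov W)$. Thus if $W\subset\C^3$ is a general surface of degree at least $4$, then $W\times\C$ has no exotic model, while $W\times\C^2$ has families of every dimension.

\section{Biholomorphisms of surfaces}

We refer to \cite{Mi} for the theory of open surfaces. Let $X$ be admissible and let $\ov X$ be a smooth completion with simple normal crossing boundary $D$. The divisor $D$ is connected and supports an ample divisor. If $\kod(X)=1$, the logarithmic Iitaka fibration has general fibre $\C^*$. If $X$ is non-rational, then $\ov X$ is ruled over a curve of positive genus, since otherwise $K_{\ov X}+D$ would be big. Fibres with three or more punctures would give $\kod(X)=1$ by Kawamata's addition theorem. This is impossible, since the $\C^*$-fibration must coincide with the ruling. So in all cases we obtain $\alpha:X\to C$ as in the introduction, extending to $\ov X\to\ov C$.

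Let $\widehat X$ be obtained from $\ov X$ by contracting the components of $D$ which lie in fibres over $C$. Its singularities are rational, so their local analytic class groups are finite. Let $\widehat H\subset\widehat X$ be the horizontal part of the boundary and $H$ its normalization. Over $C$ the whole boundary of $X$ in $\widehat X$ is $\widehat H$.

Our aim is to show that $\alpha$ is algebraic on every model of $X$. We begin with a form of Zalcman's rescaling lemma \cite{Za}.

\begin{lem}\label{zal}
Let $\rho(\zeta)\ge0$ be continuous for large $|\zeta|$, with $\limsup_{\zeta\to\infty}|\zeta|\rho(\zeta)>0$. Then there are $\Omega\in\{\C,\C^*\}$, a point $o\in\Omega$, and affine maps $\tau_n$ tending to $\infty$ locally uniformly on $\Omega$, such that the functions $|\tau_n'|\,\rho\circ\tau_n$ are locally uniformly bounded on $\Omega$ and bounded away from zero at $o$.
\end{lem}

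\begin{proof}
If the upper limit is finite and is realized along $\zeta_n$, take $\Omega=\C^*$, $o=1$ and $\tau_n(\zeta)=\zeta_n\zeta$. Otherwise choose $a_n\to\infty$ with $|a_n|\rho(a_n)\to\infty$. Put $d_n(\zeta)=|a_n|/2-|\zeta-a_n|$ and let $\zeta_n$ maximize $d_n\rho$. Then $d_n(\zeta_n)\rho(\zeta_n)\to\infty$, and $\rho\le2\rho(\zeta_n)$ within distance $d_n(\zeta_n)/2$ of $\zeta_n$. Take $\Omega=\C$, $o=0$ and $\tau_n(\zeta)=\zeta_n+\zeta/\rho(\zeta_n)$.
\end{proof}

\begin{lem}\label{local}
Let $\Gamma$ be a reduced curve on a normal surface $S$, whose class has finite order $m$ in the local analytic class group at $x\in\Gamma$. Suppose that holomorphic discs $\phi_n:\mathbb D\to S\setminus\Gamma$ converge to a non-constant disc $\phi:\mathbb D\to\Gamma$ with $\phi(0)=x$. Then

$(*)$ near $x$ the pair $(S,\Gamma)$ is the quotient of a smooth surface germ and a smooth curve on it by a cyclic group of order $m$, acting freely outside the origin.

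\noindent Moreover, $m$ divides the multiplicity of $\phi$ at $0$.
\end{lem}

\begin{proof}
Take the cyclic cover of degree $m$ of the germ $(S,x)$ defined by $\Gamma$. It is unramified outside $x$. After shrinking, the discs $\phi_n$ lift, and a subsequence of the lifts converges to a lift of $\phi$. So we may assume that $\Gamma$ has a reduced equation $s=0$. It suffices to prove that $\Gamma$ is smooth, for then $S$ is smooth too.

Consider the Milnor fibration of $s$ over a small punctured disc, with fibre $M$. By \cite{BG}, $M$ is connected, and $b_1(M)=0$ only if $\Gamma$ is smooth at $x$. Let $\gamma$ be a small circle around $0$. The loop $\phi(\gamma)$ goes $k\ge1$ times around $x$ in one branch of $\Gamma$. Near a compact annulus in this branch, $s$ is a trivial fibration. The function $s\circ\phi_n$ has no zeros, so its winding number along $\gamma$ is zero. Hence for large $n$ the loop $\phi_n(\gamma)$ is homotopic, in the total space of the Milnor fibration, to the $k$-th power of a boundary circle of $M$. It also bounds a disc in this total space. Since $\pi_1(M)$ injects into the fundamental group of the total space, the boundary circle has finite order in $\pi_1(M)$. Thus $M$ is a disc.
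\end{proof}

We say that $X$ is an \emph{elliptic bundle} if $\alpha$ is a locally trivial $\C$-bundle over a complete curve of genus one.

\begin{pr}\label{ends}
Let $X$ be admissible and not an elliptic bundle. Let $\phi:\{|\zeta|>1\}\to X$ be a holomorphic map which tends to infinity as $\zeta\to\infty$. Then $\alpha\circ\phi$ extends holomorphically to $\infty$ as a map to $\ov C$.
\end{pr}

\begin{proof}
Suppose not, and let $\rho$ be the norm of the derivative of $\alpha\circ\phi$ for a metric on $\ov C$. A meromorphic function with an essential singularity at $\infty$ has spherical derivative which is not $o(1/|\zeta|)$ \cite{LV}. Hence Lemma \ref{zal} applies. A subsequence of $\alpha\circ\phi\circ\tau_n$ converges to a non-constant map, which takes values in $C$ by Hurwitz's theorem.

The maps $\phi\circ\tau_n$ approach $\widehat H$, and $\widehat H$ is finite over $\ov C$. So on small discs they eventually take values in small neighbourhoods of finitely many points of $\widehat H$. By Montel's theorem a subsequence converges to a non-constant map $\Omega\to\widehat H$. This map lifts to a component $H_1$ of $H$.

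For $x\in H_1$ let $m_x$ be the order in $(*)$ if $x$ lies over $C$ and $(\widehat X,\widehat H)$ satisfies $(*)$ at the image of $x$. Otherwise put $m_x=\infty$. By Lemma \ref{local} our map omits the points with $m_x=\infty$, and its multiplicities over the other points are divisible by $m_x$. A hyperbolic orbifold receives no non-constant map from $\C$ or $\C^*$. Therefore
\begin{equation}\label{deg}
\deg(K_{H_1}+B)\le0,\qquad\text{where } B=\sum_x(1-1/m_x)\,x.
\end{equation}

Suppose first that $\kod(X)=1$. A section of $k(K_{\ov X}+D)$ has a residue along $H_1$, which is a $k$-differential with poles of order at most $k$. If $m_x<\infty$, the residue becomes holomorphic on the smooth cover in $(*)$, so its pole at $x$ has order at most $k(1-1/m_x)$. By (\ref{deg}) the residues span a space of dimension at most one. A section with zero residue vanishes at a point of a general fibre, on which $K_{\ov X}+D$ has degree zero, and so it is zero. This contradicts $\kod(X)=1$.

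Suppose now that $X$ is non-rational. Then (\ref{deg}) forces $H_1$ to be elliptic and $B=0$. As the boundary is connected, $\widehat X$ is smooth and its whole boundary is the smooth ample curve $H_1$. If $H_1$ is a section, all fibres are irreducible and $X$ is an elliptic bundle, which is excluded. If $H_1$ is a bisection, every singular fibre consists of two $(-1)$-curves meeting $H_1$ once each. Then $K_{\widehat X}+H_1$ has degree zero on all components of fibres and on $H_1$, so it is numerically trivial. Thus $-K_{\widehat X}$ is ample and $X$ is rational, a contradiction.
\end{proof}

For elliptic bundles we need a different argument, which uses injectivity.

\begin{pr}\label{ell}
Let the affine surface $X$ be an elliptic bundle over $C=\C/\Lambda$. If $\phi:\C\to X$ is a proper injective holomorphic map, then $\alpha\circ\phi$ is constant.
\end{pr}

\begin{proof}
The surface $X$ is a torsor under a line bundle $\bf N$. We have $\deg{\bf N}<0$, because the section at infinity is ample. Let $z$ be the flat coordinate on $C$. Give $\bf N$ a metric of constant curvature. Then for some $c>0$ the function $\log\|v\|-c|z|^2$ is harmonic for every nowhere zero local holomorphic section $v$. Choose a smooth section $s$ of $\alpha$ and put $\psi(x)=\log\|x-s(\alpha(x))\|$. This function tends to $+\infty$ at infinity. In finitely many local trivializations, with fibre coordinate $w$,
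$$\psi=\log|w|+c|z|^2+(\text{harmonic in }z)+\log|1-s(z)/w|.$$
The first and second derivatives of the last term with respect to $z$ and $\log w$ are $O(e^{-\psi})$.

From now on $z(\zeta)$ is an entire lift of $\alpha\circ\phi$, and $\psi(\zeta)$ stands for $\psi(\phi(\zeta))$. For large $|\zeta|$ we get
\begin{equation}\label{lap}
\psi_{\zeta\bar\zeta}=c|z'|^2+O\big(e^{-\psi}(|z'|^2+|\psi_\zeta|^2)\big).
\end{equation}
Assume that $z$ is not constant.

\emph{Step 1: a limit.} Put $\rho=|z'|/\sqrt\psi+|\psi_\zeta|/\psi$. If $|\zeta|\rho\to0$, then $\psi=O(|\zeta|)$ and so $z'\to0$, which is impossible. Hence Lemma \ref{zal} applies. Put
$$R_n=\psi(\tau_n(o)),\qquad u_n=\frac{\psi\circ\tau_n}{R_n},\qquad y_n=\frac{z\circ\tau_n-z(\tau_n(o))}{\sqrt{R_n}}.$$
Then $R_n\to\infty$ and $u_n(o)=1$. The gradient of $\log u_n$ and the quotient $|y_n'|/\sqrt{u_n}$ are locally bounded. Passing to a subsequence, we get $u_n\to u>0$ and $y_n\to y$ locally uniformly on $\Omega$, with $y$ holomorphic. By (\ref{lap}), $(u_n)_{\zeta\bar\zeta}\to c|y'|^2$ locally uniformly. So $u-c|y|^2$ is harmonic and $u_n\to u$ in $C^1$. By the condition at $o$, the functions $u$ and $y$ are not both constant. Since positive harmonic functions on $\Omega$ are constant, $y$ is not constant.

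\emph{Step 2: the value of $u$ determines its germ.} Let $p_1\ne p_2$ be points with $y'(p_i)\ne0$ and $u(p_1)=u(p_2)$. For $t$ in a small disc let $U_i(t)$ be the value of $u$ at the point near $p_i$ where $y=y(p_i)+t$. We claim that $U_1=U_2$.

Choose $\lambda_n\in\Lambda$ with $\lambda_n/\sqrt{R_n}\to y(p_2)-y(p_1)$. For large $n$ we can solve
$$y_n(p_{1,n}(t))=y(p_1)+t,\qquad y_n(p_{2,n}(t))=y(p_1)+t+\lambda_n/\sqrt{R_n}$$
holomorphically, with $p_{i,n}(t)$ near $p_i$. The two points $\phi(\tau_n(p_{i,n}(t)))$ lie in the same fibre, and they are distinct because $\phi$ is injective. Their difference $v_n(t)\in\bf N$ is nowhere zero, so
$$h_n(t)=R_n^{-1}\log\|v_n(t)\|-c|t|^2$$
is harmonic. By the triangle inequality the $h_n$ are uniformly bounded above, and they converge to $\max(U_1,U_2)-c|t|^2$ on the set $\{U_1\ne U_2\}$. If the claim fails, this set is dense, and Harnack's theorem shows that $\max(U_1,U_2)-c|t|^2$ is harmonic. Then both functions $\max(U_1,U_2)-U_i$ are harmonic, non-negative, and zero at $t=0$. So both vanish, which proves the claim.

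\emph{Step 3.} Take $y$ as a coordinate near a point where $y'\ne0$ and $du\ne0$. By Step 2 the gradient of $u$ is constant along the level curve through this point, so this curve is a segment. By Step 2 again, $u$ is invariant under small translations along the segment. Since $u_{y\bar y}=c$, we get
$$u=2c\,\xi^2+\mathrm{const},\qquad \xi=\mathrm{Re}(e^{i\theta}y)-\xi_0,$$
for some real $\theta$ and $\xi_0$. By real analyticity this holds on all of $\Omega$. The non-constant harmonic function $\xi$ takes every real value on $\Omega$. So there are points with $y'\ne0$ on both curves $\xi=1$ and $\xi=-1$. At these points $u$ has equal values and opposite non-zero gradients with respect to $y$. This contradicts Step 2.
\end{proof}

\begin{pr}\label{fib}
Let $X$ be admissible and let $\Phi:Y\to X$ be a biholomorphism from a smooth affine surface. Then $\beta=\alpha\circ\Phi$ is a morphism. Moreover, $\Phi$ extends meromorphically to the part of a completion of $Y$ which lies over $C$.
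\end{pr}

\begin{proof}
If $X$ is not an elliptic bundle, then $\beta$ is algebraic on every curve by Proposition \ref{ends}, and hence algebraic.

Let $X$ be an elliptic bundle. It is diffeomorphic to a line bundle of non-zero degree on a torus. So $H^2(Y)=\bigwedge^2H^1(Y)\ne0$, and $H^2_c(Y)\to H^2(Y)$ is onto. If $Y$ were rational, $H^1(Y)$ would have pure weight $2$ and $H^2(Y)$ pure weight $4$, whereas $H^2_c(Y)$ has weights at most $2$. Thus $Y$ is non-rational. By Theorem \ref{sakai} it is not of log general type. So it is admissible, with a fibration $\alpha_Y$ over a curve of positive genus. By Proposition \ref{ends} or \ref{ell}, applied to $Y$, the map $\alpha_Y\circ\Phi^{-1}$ is constant on the fibres of $\alpha$. Hence it equals $\gamma\circ\alpha$ for a holomorphic map $\gamma$ of compact curves. The general fibre of $\alpha_Y$ is connected, so $\gamma$ is an isomorphism and $\beta=\gamma^{-1}\circ\alpha_Y$ is algebraic.

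In both cases the general fibre of $\beta$ is $\C$ or $\C^*$, and $\Phi$ is algebraic on it. Form $\widehat Y$ from $\beta$ as we formed $\widehat X$ from $\alpha$. For a regular function $h$ on $X$, Theorem \ref{levi} extends $h\circ\Phi$ meromorphically across all but finitely many boundary points of $\widehat Y$ over $C$. It extends across the remaining ones because $\widehat Y$ is a normal surface.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(i) We may assume that one of the surfaces, say $X$, is non-rational. If $\kod(X)=2$, use Theorem \ref{sakai}. Otherwise both surfaces are birational to $C\times\PP^1$ by Proposition \ref{fib}.

(ii) We combine Serre's example (\cite{Ha}, VI.3) with Danielewski's fibre product trick. For an elliptic curve $E=\C/\Lambda$, take a line bundle $\bf N$ of degree $-1$ and the torsor $W_E\to E$ given by a non-zero class in $H^1(E,{\bf N})$. This class survives on every finite cover, as one sees by taking the trace. So $W_E$ contains no complete curve. The section at infinity has self-intersection $1$, hence it is ample and $W_E$ is affine.

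The group $U=\C^2/\{(\lambda,\bar\lambda):\lambda\in\Lambda\}$ is biholomorphic to $(\C^*)^2$, and the first projection makes it a principal $\C$-bundle over $E$. Since $W_E$ is Stein, $W_E\times_EU$ is biholomorphic to $W_E\times\C$. Since $U$ is Stein, it is also biholomorphic to the total space of the pull-back of $\bf N$ to $U$. The Chern class of this pull-back generates $H^2((\C^*)^2,\mathbb Z)$. Up to interchanging the two factors, there is only one such holomorphic line bundle on $(\C^*)^2$. Hence the varieties $W_E\times\C^{d-2}$ are biholomorphic for all $E$. Their birational type determines $E$, which is the Albanese variety of a smooth completion.
\end{proof}

\section{Exotic models of surfaces}

We keep the notation of Section 3. Suppose first that the general fibre is $\C^*$. Then $H\to\ov C$ is a double cover, possibly disconnected, with an involution $\sigma$. Let $C^0\subset C$ be a dense affine open set over which $\ov X$ is a $\PP^1$-bundle and $D$ is an unramified bisection. Let $H^0\subset H$ be its preimage.

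A point $x\in H^0$ is an end of a fibre. Identify this fibre with $\C^*$ by a coordinate $w$ which tends to $\infty$ at $x$. A function $e$ on $H^0$ with $e\cdot\sigma^*e=1$ defines a fibrewise automorphism $m_e:w\mapsto e(x)w$. A function $a$ with $\sigma^*a=-a$ defines a vector field $a(x)\,w\,\partial/\partial w$. Let $\LL_0$ be the sheaf on $\ov C$ of regular functions $a$ on $H$ with $\sigma^*a=-a$. We define $\LL\subset\LL_0$ as the subsheaf of those $a$ whose vector field is regular on $X$. Both are line bundles, and they agree outside $C\setminus C^0$. Their squares embed in $\OO_{\ov C}$, so their degrees are at most $0$.

The regular functions on $X$ with poles of order at most $N$ along $H$ form a vector bundle $\bf M$ on $C$. For large $N$ it generates $\alpha_*\OO_X$, so $X$ embeds in the dual bundle. On the generic fibre of $\bf M$ the map $m_e$ acts as $\sum_{|i|\le N}e^iP_i$, where the $P_i$ are fixed projectors, rational on $H$. The vector field of $a$ acts as $a\sum iP_i$.

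Call a meromorphic germ $e$ over $c\in C$, with $e\cdot\sigma^*e=1$, \emph{allowed} if its operator is holomorphic and invertible at $c$. Then $m_e$ is an automorphism of $X$ over a neighbourhood of $c$, and for rational $e$ the converse is clear. The two formulas give:

\begin{itemize}
\item[(E1)] An allowed germ has no zero or pole over $c$. For some $k$, every germ congruent to $1$ modulo the $k$-th power of the maximal ideal of $c$ is allowed.
\item[(E2)] A holomorphic germ $a$ of $\LL_0$ belongs to $\LL$ if and only if $\exp(sa)$ is allowed for all $s\in\C$.
\end{itemize}

If the general fibre is $\C$, we choose $C^0$ with $\alpha^{-1}(C^0)=C^0\times\C$ and define $m_e(w)=ew$ for an arbitrary non-zero function $e$ on $H=\ov C$. Then (E1) holds for the same reason.

We now describe a way of changing $X$ which generalizes Jelonek's twisting by a line bundle. Choose finitely many points $c\in C$, and for each a rational function $f_c$ on $H$ which is non-zero on every component. Put $e_c=f_c/\sigma^*f_c$ if the fibre is $\C^*$, and $e_c=f_c$ if it is $\C$. Cut out the fibres over these points, and glue back Zariski neighbourhoods of them by the maps $m_{e_c}$. We call the resulting surface $X'\to C$ a \emph{regluing} of $X$.

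\begin{lem}\label{glue}
If $C$ is affine, every regluing is a model of $X$.
\end{lem}

\begin{proof}
The morphism $X'\to C$ is locally isomorphic to $\alpha$, so $X'$ is smooth and affine. The part of $H$ over $C$ is an open Riemann surface. By the Weierstrass theorem with interpolation, it carries a meromorphic function $f$ such that $f/f_c\equiv1$ to high order over each chosen $c$, $f\equiv1$ to high order over the other points of $C\setminus C^0$, and $f$ has no further zeros or poles. Put $e=f/\sigma^*f$, respectively $e=f$. By (E1), $m_e$ extends to a biholomorphism between $X$ and $X'$.
\end{proof}

All regluings have the same generic fibre. Write $X'\sim X''$ if there is an isomorphism $X'\to X''$ over $C$ which induces the identity on $H$. Such an isomorphism has the form $m_e$, respectively $w\mapsto ew+b$, with $e$ and $b$ rational.

\begin{lem}\label{fin}
If $C$ is affine, every isomorphism class of regluings is a finite union of classes of the relation $\sim$.
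\end{lem}

\begin{proof}
We have to show that isomorphisms of regluings preserve the fibrations and induce only finitely many automorphisms of $C$, hence of $H$. This is clear if $C$ is non-rational.

Otherwise $\kod(X)=1$. Logarithmic pluricanonical forms have the shape $g(t)(dt\wedge dw/w)^{\otimes j}$, where $t$ is a coordinate on $C$, so they are invariant under all $m_e$. Thus all regluings have the same such forms, and their projections to $C$ are their Iitaka fibrations. An induced automorphism of $\ov C=\PP^1$ preserves the set of points whose scheme-theoretic fibre is not $\C^*$, and this finite set is the same for all regluings. It has at least three elements. Indeed, otherwise an open subset of $X$ would have $(\C^*)^2$ as a finite unramified cover, and $\kod(X)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
\emph{Existence.} Let $C$ be affine and assume (a) or (b). By Lemmas \ref{glue} and \ref{fin} it suffices to find continuum many classes of $\sim$.

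Assume first (a), or (b) with $H^1(\ov C,\LL_0)\ne0$. For $x\in H^0$ put $\epsilon(x)=x$ in the first case and $\epsilon(x)=x-\sigma x$ in the second. The map $\epsilon:H^0\to Pic(H)$ is non-constant on each component. In the first case this holds because $C$ is non-rational. In the second it holds because $H$ carries a non-zero anti-invariant holomorphic $1$-form, by Serre duality. Let $X_x$ be the regluing at the image $c$ of $x$ by a function $f_c$ whose divisor over $c$ is $x$. If $X_x\sim X_{x'}$, the multiplier $e$ has divisor $\pm(\epsilon(x)-\epsilon(x'))$ on $H^0$. There are only countably many divisors supported on $H\setminus H^0$. So for given $x$ there are only countably many such $x'$, and we are done.

Assume now (b) with $H^1(\ov C,\LL_0)=0$. Then the map
\begin{equation}\label{res}
H^0(\ov C,\LL_0)\to\bigoplus_{c\in C\setminus C^0}\LL_{0,c}/\LL_c
\end{equation}
is not onto. Let $G$ be the commutative Lie group of $k$-jets, over the points of $C\setminus C^0$, of units $e$ with $e\cdot\sigma^*e=1$. Here $k$ is as in (E1). Let $S\subset G$ be the closed subgroup of allowed jets. An element of the identity component of $G$ has the form $(\exp a_c)$. It defines a regluing, for which $f_c$ is a rational function with the same jet as $\exp(a_c/2)$.

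If two such elements give equivalent regluings, then by (E1) the multiplier $e$ has no zeros or poles over $C$, and the two elements differ modulo $S$ by the jet of $e$. The group of such multipliers contains $\exp H^0(\ov C,\LL_0)$ with countable index. By (E2) and (\ref{res}), the Lie subgroup $S\cdot\exp H^0(\ov C,\LL_0)$ has smaller dimension than $G$. So we again get continuum many classes.

\emph{Non-existence.} Let $\Phi:Y\to X$ be a biholomorphism from a smooth affine surface. If $C$ is complete, then $\Phi$ is rational by Proposition \ref{fib}. A rational biholomorphism of smooth varieties is an isomorphism.

It remains to treat the case where $C$ is affine, the fibre is $\C^*$ and $H^1(\ov C,\LL)=0$. By Proposition \ref{fib}, $Y$ is algebraically fibred over $C$. The map $\Phi$ matches the ends of the general fibres, so it identifies the normalized horizontal boundary of $Y$ with $H$. Both generic fibres are complements of divisors of degree two in the projective line over $\C(C)$, and an isomorphism of such divisors extends to the line. Hence there is a birational map $\Psi$ from $X$ to $Y$ over $C$ such that $\Phi\circ\Psi$ fixes the ends of the general fibres. After shrinking $C^0$ we have $\Phi\circ\Psi=m_e$, where $e$ is holomorphic and nowhere zero on $H^0$. By Proposition \ref{fib}, $e$ is meromorphic over $C$.

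Let $c\in\ov C\setminus C$, and choose local coordinates on $H$ over $c$ in which $\sigma$ is linear. Over a punctured neighbourhood of $c$ write $e=e'\exp a_c$, where $e'$ is meromorphic at the points over $c$ and the Laurent series of $a_c$ has only negative powers. This decomposition is unique, so $\sigma^*a_c=-a_c$. By GAGA, $H^1(\ov C,\LL)$ also vanishes analytically. Hence there is a holomorphic section $a$ of $\LL$ over $C$ such that every $a-a_c$ is holomorphic at $c$. By (E2), $m_{\exp(-a)}$ is a holomorphic automorphism of $X$. The function $e\exp(-a)$ is meromorphic on $H$, hence rational. Therefore the biholomorphism
$$m_{\exp(-a)}\circ\Phi=m_{e\exp(-a)}\circ\Psi^{-1}:Y\to X$$
is rational, and $Y\cong X$.
\end{proof}

\end{document}
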